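\documentclass[12pt]{amsart}
\usepackage{geometry,amsthm,amsmath,amssymb,enumerate}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Stable phase retrieval with redundancy four]{Stable phase retrieval with redundancy four and stable state recovery with five observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

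\begin{document}
\maketitle

\begin{abstract}
We study how many unitary measurements are needed to recover every signal in $L^2(\R)$ from magnitudes, with an error that is at most proportional to the noise level. We first show that five observables determine every quantum state, pure or mixed, with a uniform Lipschitz bound in the Hilbert--Schmidt norm. In dimension $d$, uniqueness alone requires $d+1$ observables. We then show that four unitaries suffice for uniformly Lipschitz stable phase retrieval on all of $L^2(\R)$. The best previous result used five measurements and concerned pure states. Finally, we prove that no third unitary makes the position and momentum measurements stable.
\end{abstract}

\section{Introduction}

In diffraction imaging and in quantum mechanics, a detector records intensities and loses phases. A signal can still be recovered if it is measured in several ways, and the cost of doing so is the redundancy of the measurement. For a frame in $\C^d$ this is the number of vectors divided by $d$. A union of $k$ orthonormal bases has redundancy $k$. In this form the notion makes sense in infinite dimensions, where one records $|U_1f|,\dots,|U_kf|$ for unitary operators $U_j$ on $L^2(\R)$.

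Bodmann and Hammen \cite{BH} constructed $4d-4$ vectors that determine each signal in $\C^d$ up to a unimodular constant. With $8d-4$ vectors they obtained a recovery error proportional to the noise, for small noise and for signals with certain coefficients bounded away from zero. Their constants depend on the dimension. This leads to the two questions treated here. Is redundancy four compatible with a Lipschitz bound that holds for all signals and all noise levels, with no limit on the dimension? Can a fixed redundancy give such a bound for mixed states?

In finite dimensions, redundancy four is the threshold for uniqueness. Generic frames of $4d-4$ vectors suffice \cite{CEHV}, and $4d-O(\log d)$ vectors are necessary \cite{HMW}; see also \cite{BCE,Vi}. Four orthonormal bases suffice, and three do not when $d\ge5$ \cite{Ja,CHST}. Random frames of sufficiently large redundancy are stable uniformly in $d$ \cite{CL}. Mixed states require $d+1$ bases, by a count of parameters. In infinite dimensions, neither frames nor continuous frames give uniform stability \cite{CCD,AG}, although some infinite dimensional subspaces of $L^2$ do \cite{CDFF,FOPT}.

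The closest work is by Liehr, Omer, Pineau and Taylor \cite{LOPT}. They showed that two unitaries on $L^2(\R)$ can determine every pure state, which implies a conjecture of Wright \cite{Vo}. They also showed that two are never stable, and that five can be stable uniformly over all pure states. We improve the last result in scope and in number. Theorem~\ref{thm:five} gives five unitaries that are stable for \emph{all} states, with a constant independent of the rank. Theorem~\ref{thm:four} gives \emph{four} unitaries such that
$$
\min_{|\lambda|=1}\|f-\lambda g\|_2\le C\sum_{j=1}^4\big\||U_jf|-|U_jg|\big\|_2
\qquad\text{for all } f,g\in L^2(\R).
$$
A pair of complex vectors has four real parameters per dimension, so a count of equations leaves no room in the second result, and it rules out a finite dimensional version of the first. Both proofs rely on the fact that an infinite dimensional space contains several copies of itself. They have three common steps:
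\begin{enumerate}
\item We choose a finite dimensional configuration whose measured values satisfy an exact relation, and tensor it with an infinite dimensional space.
\item We perturb it so that the defect in the relation contains a small copy of the unknown.
\item We correct the perturbed maps so that they extend to unitaries, without changing the defect.
\end{enumerate}
For five measurements the relation is a linear identity between intensities. For four it is an identity between the linearized equations, and it depends on the signal. The main task is then to show that finitely many configurations cover all signals.

We do not decide whether three unitaries can be stable for pure states, or whether five is optimal for mixed states. The constants are not estimated, and the unitaries are not designed for experimental use.

Section~\ref{sec:five} fixes the notation and treats mixed states. Section~\ref{sec:four} proves stability with four measurements and ends with the instability of the triples in Wright's conjecture.

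\section{Stable recovery of mixed states}\label{sec:five}

Hilbert spaces are complex, and inner products are linear in the first variable. For operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace norm and the Hilbert--Schmidt norm. An operator $T$ is a coisometry if $TT^*=I$.

\begin{defn}
Let $T:H\to L^2(\Omega)$ be bounded and let $\rho=\sum_i\lambda_if_if_i^*$ be the spectral decomposition of a self-adjoint trace class operator. The \emph{intensity} of $\rho$ is
$$D_T(\rho)=\sum_i\lambda_i|Tf_i|^2\in L^1(\Omega).$$
\end{defn}

The integral of $D_T(\rho)$ over a set $A$ is $\tr(\rho T^*1_AT)$, so $D_T$ is linear. It will be enough to construct coisometries.

\begin{lemma}\label{lem:ext}
Let $H$ be separable and let $T_j:H\to L^2(\Omega_j)$, $1\le j\le k$, be coisometries with infinite dimensional kernels, where each $\Omega_j$ is a standard nonatomic finite measure space. After identifying $H$ with $L^2(\R)$, there are unitaries $U_1=I,U_2,\dots,U_k$ on $L^2(\R)$ with $\|D_{T_j}(\rho)\|_1\le\|D_{U_j}(\rho)\|_1$ for all $\rho$.
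\end{lemma}
\begin{proof}
Extend $T_j$ to a unitary onto $L^2(\Omega_j\sqcup[0,1])$ by mapping its kernel onto $L^2[0,1]$. A measurable change of variables, weighted by the square root of its density, identifies this space with $L^2(\R)$ and preserves the $L^1$ norm of intensities. Use the first of these unitaries to identify $H$ with $L^2(\R)$.
\end{proof}

A \emph{Gaussian space} is the closed span of independent standard complex Gaussian variables. The next estimate is a standard fourth moment argument; compare \cite{AE,MWW}.

\begin{lemma}\label{lem:gauss}
If $J$ is an isometry into a Gaussian space, then $\|D_J(\rho)\|_1\ge\|\rho\|_2/6$.
\end{lemma}
\begin{proof}
The variables $|Jf_i|^2$ are independent and exponentially distributed with mean one. Thus $Z=D_J(\rho)-\tr\rho$ has $\E Z^2=\|\rho\|_2^2$ and $\E Z^4\le9\|\rho\|_2^4$. H\"older's inequality gives $\E|Z|\ge\|\rho\|_2/3$, and $\E|Z|\le2\|D_J(\rho)\|_1$.
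\end{proof}

The map $J$ is far from surjective. We will reproduce its intensities as a linear combination of the intensities of five coisometries, using the following configuration.

\begin{lemma}\label{lem:conf}
There are finite dimensional Hilbert spaces and noninjective coisometries $A_j:W\to E_j$, $1\le j\le5$, with the following properties. Put $E=\bigoplus E_j$ and $A=(A_j):W\to E$. The self-adjoint block diagonal operators $c=\bigoplus c_j$ with $A^*cA=0$ form a real line. For a generator $c$ of this line, there are $x_0,x_1,x_2\in E$ with
$$A^*cx_a=0,\qquad \big(\langle cx_a,x_b\rangle\big)_{a,b=0}^2=\diag(1,-\tfrac12,-\tfrac12).$$
\end{lemma}
\begin{proof}
Let $P_n$ be the polynomials of degree at most $n$, with the monomials as orthonormal basis. We identify operators on $P_n$ with kernels, so that $fg^*$ corresponds to $f(z)\overline{g(w)}$. Put $N=14$, $W=P_{2N}\oplus P_{2N}$ and $\Delta=\diag(1,1,1,-1)$. Our parameters are a row $p\in P_N^4$ and a $4\times4$ matrix polynomial $M$ of degree at most $N$ with self-adjoint coefficients. Let $q=pM\Delta$ and $(\alpha_1,\alpha_2,\alpha_3)=(-\eps,0,\eps)$ with $\eps>0$. Define maps into $W$ by
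$$K_jf=(f,\alpha_jf)\quad(j\le3),\qquad K_4f=(f,zf),\qquad K_5x=(px,qx),$$
with domains $P_{2N}$, $P_{2N-1}$ and $\C^4$, respectively.

{\it Step 1.} We find all self-adjoint solutions of $\sum_jK_jc_jK_j^*=0$. Write $K_4c_4K_4^*+K_5c_5K_5^*$ as a $2\times2$ block matrix $(Q_{ab})$. The three matrices $(1,\alpha_j)^t(1,\alpha_j)$ are a basis of the real symmetric $2\times2$ matrices. Hence $c_1,c_2,c_3$ exist precisely when $Q_{12}=Q_{21}$, and they are then given by
\begin{equation}\label{eq:c123}
(\alpha_j-\alpha_k)(\alpha_j-\alpha_l)c_j=-Q_{22}+(\alpha_k+\alpha_l)Q_{12}-\alpha_k\alpha_lQ_{11},
\end{equation}
where $\{j,k,l\}=\{1,2,3\}$. The condition $Q_{12}=Q_{21}$ reads
$$(z-\bar w)c_4(z,w)=p(z)c_5q(w)^*-q(z)c_5p(w)^*.$$
It has a solution $c_4$, which is unique and self-adjoint, precisely when
\begin{equation}\label{eq:c5}
\im\big(q(x)c_5p(x)^*\big)=0\qquad\text{for all }x\in\R.
\end{equation}
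The choice $c_5=\Delta$ always satisfies this condition.

{\it Step 2.} For a dense set of $(p,M)$, the solutions of \eqref{eq:c5} are exactly $\R\Delta$. This is a maximal rank condition on a linear map that depends polynomially on the real parameters, so one example suffices.

Consider the functionals $c_5\mapsto\im(q_0c_5p_0^*)$ for rows $p_0\ne0$ and $q_0$ with $\im(q_0\Delta p_0^*)=0$. If they all vanish at $c_5$, then $c_5p_0^*\in\R\Delta p_0^*$ for every $p_0$, so $c_5\in\R\Delta$. Therefore fifteen of them already have common kernel $\R\Delta$. Each of these pairs satisfies $q_0=p_0M_0\Delta$ for some self-adjoint $M_0$. Lagrange interpolation at fifteen real points gives the example.

{\it Step 3.} We compute signatures, meaning the number of positive minus the number of negative eigenvalues. Take $c_5=\Delta$ and
$$p=(1,z^N,1,0),\qquad M=\diag(z^N,z^N,1,0).$$
Let $Z$ be the $N\times N$ matrix with ones on the antidiagonal and zeros elsewhere, and let $e$ be the last basis vector of $\C^N$. Then
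$$c_4=(-Z)\oplus(-Z),\qquad Q_{22}=1\oplus(ee^*-Z)\oplus(ee^*-Z).$$
The matrix $tee^*-Z$ is invertible for all real $t$, so it has signature zero. By \eqref{eq:c123}, for small $\eps$ the operators $c_1,\dots,c_5$ are invertible with signatures $-1,1,-1,0,2$. This remains true for nearby $(p,M)$, which we choose in the dense set from Step 2.

All $K_j$ are now injective, since a nonzero $x\in\ker K_5$ would give the additional solution $c_5=xx^*$. Take polar decompositions $K_j=A_j^*|K_j|$ and replace $c_j$ by $-|K_j|c_j|K_j|$. Then $\dim E=119$, and $c$ has $59$ positive and $60$ negative eigenvalues. Its form vanishes on $AW$, which has dimension $58$. The induced form on $\ker(A^*c)/AW$ therefore has one positive and two negative eigenvalues. This provides $x_0,x_1,x_2$.
\end{proof}

\begin{thm}\label{thm:five}
There are unitaries $U_1=I,U_2,\dots,U_5$ on $L^2(\R)$ and a constant $C$ such that every self-adjoint trace class operator $\rho$ satisfies
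$$\|\rho\|_2\le C\sum_{j=1}^5\|D_{U_j}(\rho)\|_1 .$$
\end{thm}
\begin{proof}
Let $\Omega$ be the sample space of a sequence of independent complex Gaussians, let $H=W\otimes L^2(\Omega)$, and let $J$ be an isometry from $H$ into their closed span. Choose isometries $V_1,V_2$ on $H$ with orthogonal ranges, and put
$$\Lambda(\rho)=\rho-\tfrac12(V_1^*\rho V_1+V_2^*\rho V_2).$$
Then $\Lambda(I)=0$, whereas $\|\Lambda(\rho)\|_2\ge(1-2^{-1/2})\|\rho\|_2$ for Hilbert--Schmidt operators. We write $A$ and $c$ also for their tensor products with the identity. For small $\theta>0$ define $X:H\to E\otimes L^2(\Omega)$ by
$$Xf=\theta\,(x_0\otimes Jf+x_1\otimes JV_1^*f+x_2\otimes JV_2^*f).$$
With $\tr_E$ denoting the partial trace, Lemma~\ref{lem:conf} gives
\begin{equation}\label{eq:null}
A^*cA=0,\qquad A^*cX=0,\qquad \tr_E(cXX^*)=\theta^2J\Lambda(I)J^*=0.
\end{equation}

{\it Step 1.} We find a small self-adjoint $Y$ such that the five components $T_j$ of $T=A(I+Y)+X$ are coisometries. Let $\Pi$ take the block diagonal part of an operator on $\bigoplus_jE_j\otimes L^2(\Omega)$. The equation $\Pi(TT^*)=I$ is $2\Pi(AYA^*)+\mathcal N(Y)=0$, where
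$$\mathcal N(Y)=\Pi\big(AY^2A^*+A(I+Y)X^*+X(I+Y)A^*+XX^*\big).$$
Before tensoring, the range of $Y\mapsto\Pi(AYA^*)$ is the orthogonal complement of $\R c$ among the self-adjoint block diagonal matrices. After tensoring, this map therefore has a bounded linear right inverse $\mathcal R$ on the self-adjoint block diagonal operators $G$ with $\tr_E(cG)=0$. By \eqref{eq:null}, $\mathcal N(Y)$ is always such an operator, because $A$ and $A^*$ can be moved cyclically under the partial trace.

On the ball $\|Y\|\le\sqrt\theta$, the map $-\frac12\mathcal R\mathcal N$ has size $O(\theta)$ and Lipschitz constant $O(\sqrt\theta)$. For small $\theta$ it has a fixed point, as required. The projections $T_j^*T_j$ are close to $A_j^*A_j$, so the $T_j$ have infinite dimensional kernels.

{\it Step 2.} Use an orthonormal eigenbasis of $c_j$, with eigenvalues $c_{ji}$, to identify $E_j\otimes L^2(\Omega)$ with $L^2(\{1,\dots,\dim E_j\}\times\Omega)$. For $f\in H$, Lemma~\ref{lem:conf} gives, almost everywhere on $\Omega$,
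$$\langle cTf,Tf\rangle_E=\theta^2\big(|Jf|^2-\tfrac12|JV_1^*f|^2-\tfrac12|JV_2^*f|^2\big).$$
Summing over the spectral decomposition of $\rho$, we obtain
$$\sum_{j,i}c_{ji}\,D_{T_j}(\rho)(i,\cdot)=\theta^2D_J(\Lambda(\rho)).$$
Lemmas~\ref{lem:gauss} and \ref{lem:ext} finish the proof.
\end{proof}

\begin{cor}
Suppose the five intensities of a state $\rho$ are measured with total $L^1$ error at most $\eps$. Every state $\tilde\rho$ that fits the data to the same accuracy satisfies $\|\rho-\tilde\rho\|_2\le2C\eps$. If $\rho$ has rank $r$, then also $\|\rho-\tilde\rho\|_1\le4C\sqrt r\,\eps$, whatever the rank of $\tilde\rho$.
\end{cor}
\begin{proof}
Apply the theorem to $\rho-\tilde\rho$. For the second claim, note that this operator has trace zero and at most $r$ positive eigenvalues.
\end{proof}

\section{Stable phase retrieval with four measurements}\label{sec:four}

We now prescribe linear relations between four measured functions, and then choose an inner product on the space of solutions that makes the measurements coisometries. This is a block version of the scaling problem in \cite{Fo}. The first lemma allows us to perturb the relations freely.

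\begin{defn}
A bounded operator $R:E_1\oplus\dots\oplus E_4\to F$ between Hilbert spaces is \emph{flexible} if its restriction to every $E_j\oplus E_k$, $j\ne k$, is onto, and its restriction to some $E_j$ is onto. We allow $F=\{0\}$. A \emph{realization} of $R$ is a bounded linear isomorphism $B$ from a Hilbert space onto $\ker R$ whose four components $B_j$ are coisometries onto the $E_j$.
\end{defn}

Flexibility is preserved by small perturbations in norm.

\begin{lemma}\label{lem:open}
Let $R$ be a finite direct sum of flexible operators, the sum being taken in each of the four components. Let $B$ be a realization of $R$ and let $\eps>0$. Then every $R'$ sufficiently close to $R$ has a realization $B'$ with $\|B'-B\|<\eps$.
\end{lemma}
\begin{proof}
Let $V=\ker R$. The identity of $V$ is a sum of bounded maps $P_{\{j,k\}}:V\to V\cap(E_j\oplus E_k)$. It suffices to check this for one flexible summand. If, say, $K:F\to E_4$ is a right inverse of $R$, use the maps $v\mapsto v_j-KRv_j$ for $j\le3$; the remainder lies in $V\cap E_4$. Flexibility also gives, for $j\ne k$, a bounded map $L_{jk}:E_j\to V$ whose $j$th component is the identity and whose $k$th component is zero.

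For an operator $G$ on $E_j$ and any fixed $l\ne j$, the operator
$$\sum_{k\ne j}P_{\{j,k\}}L_{jl}\,G\,L_{jk}^*$$
has the form $BMB^*$. Its $j$th diagonal block is $G$, and its other diagonal blocks vanish. Thus the linear map $M\mapsto(B_jMB_j^*)_j$ is onto.

Now let $K$ be a right inverse of $R$. For $R'$ near $R$, the map $\tilde B=(I-K(R'K)^{-1}R')B$ is an isomorphism onto $\ker R'$ and is near $B$. Small perturbations of a surjection are uniformly open. Hence the equations $\tilde B_jM\tilde B_j^*=I$ have a common solution $M$ near $I$, which we may take self-adjoint. Put $B'=\tilde BM^{1/2}$.
\end{proof}

The next property will keep the values of the measured functions from degenerating.

\begin{defn}
Let $N_1,\dots,N_4$ be seminorms given by positive semidefinite Hermitian forms, and put $N^2=\sum N_j^2$. They are \emph{separating} if there are constants $C$ and $C_\delta$, $\delta>0$, such that
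\begin{align}
N(w)^2&\le C\big(N_j(w)^2+N_k(w)^2\big)\qquad(j\ne k),\label{eq:S1}\\
N(w_1)^2+N(w_2)^2&\le C_\delta\sum_{j=1}^4N_j(t_{j1}w_1+t_{j2}w_2)^2\label{eq:S2}
\end{align}
for all $w,w_1,w_2$ and all unit vectors $t_j\in\C^2$ with $|\det(t_j,t_k)|\ge\delta$ for $j\ne k$.
\end{defn}

These inequalities and their constants are preserved under adding squares, tensoring with a Hilbert space, and composing with a linear map. In finite dimensions they hold if the four kernels intersect pairwise in zero and some three of them are linearly independent. Indeed, any three of the vectors $t_{j1}w_1+t_{j2}w_2$ satisfy a linear relation with nonzero coefficients, so both right-hand sides are positive definite. The constants are uniform over a compact, continuously varying family of such forms.

Put $X_j=\{j\}\times\{1,2\}$ and $X=X_1\cup\dots\cup X_4$. It is essential that the constants in the next lemma are \emph{absolute}, that is, independent of $\xi$.

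\begin{lemma}\label{lem:block}
Let $(\xi_x)_{x\in X}$ be unit vectors in $\C^2$ such that $g\mapsto\sum_xg_x\xi_x$ is flexible on $\bigoplus_j\C^{X_j}$. Then there are weights $y_x\ge0$, disjoint finite sets $\cS_j\supset X_j$, a map $\pi:\bigcup_j\cS_j\to X$ that fixes each point of $X$, a finite dimensional Hilbert space $W$ with a second Hilbert norm $\nu\le\|\cdot\|$, and linear maps $B_j,B_j^0:W\to\C^{\cS_j}$, such that the following hold with absolute constants.
\begin{enumerate}[\upshape(i)]
\item The map $g\mapsto\sum_{x\in X}y_xg_x\xi_x$ is flexible on $\bigoplus_j\C^{\cS_j}$, and $B$ realizes it.
\item The seminorms $\dist_\nu(\cdot,\ran B_j^*)$ are separating, and their sum is at least $\nu/C$.
\item We have $\|B_jw-B_j^0w\|\le C\nu(w)$. For each $x\in X$, the four seminorms $w\mapsto\|(B_j^0w)|_{\cS_j\cap\pi^{-1}(x)}\|$ are separating.
\end{enumerate}
\end{lemma}
\begin{proof}
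We first construct a smaller space $W_0$, a set of \emph{active} indices $x$ with $y_x>0$, and unit vectors $e_x\in W_0$ for active $x$. The other weights are zero. The $e_x$ with $x\in X_j$ will be orthonormal, with span $L_j$. The map $g\mapsto\sum y_xg_x\xi_x$ on the active coordinates will be flexible and realized by $w\mapsto(\langle w,e_x\rangle)_x$. We also need Hilbert norms $\nu_0,\nu_x\le C\|\cdot\|$ on $W_0$ with these properties:
\begin{enumerate}[(a)]
\item The seminorms $\dist_{\nu_0}(\cdot,L_j)$ are separating, with sum at least $\nu_0/C$.
\item For active $x$, the seminorms $\big(\dist_{\nu_x}(w,L_j)^2+1_{X_j}(x)|\langle w,e_x\rangle|^2\big)^{1/2}$ are separating.
\end{enumerate}
We may apply an invertible matrix to all $\xi_x$. We may also multiply each by a nonzero scalar, which is absorbed in $y_x$ and in the phase of $e_x$.

{\it Step 1.} Let $Z_j$ be the set of lines spanned by the $\xi_x$ with $x\in X_j$. Any two of these sets together contain at least two lines, and some $Z_j$ has two elements. We claim that either $\bigcup Z_j$ has exactly two elements, or some $Z_l$ has two elements and the other three sets have distinct representatives.

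Suppose $|Z_4|=2$ and $Z_1,Z_2,Z_3$ have no distinct representatives. By Hall's theorem their union has two elements, and one of them, say $Z_1$, equals this union. If $Z_4$ contains a third line, then $Z_2,Z_3,Z_4$ have distinct representatives. This proves the claim.

If there are only two lines, each belongs to at least three of the $Z_j$. For each line, activate three corresponding indices in different $X_j$, and assign to them three unit vectors in $\C^2$ with sum zero. Let $W_0$ be the orthogonal sum of these two planes, and let $\nu_0=\nu_x=\|\cdot\|$. The kernel criterion, applied in each plane, gives (a) and hence (b).

{\it Step 2.} In the other case, relabel so that $l=4$. Activate $X_4$ and the three representatives, and move the slopes of the latter to $0,1,-1$. The two lines in $Z_4$ have distinct slopes $s_1,s_2$ on the Riemann sphere. The map $s\mapsto(1+s)/(1-3s)$ has order three, permutes $0,1,-1$, and does not fix $\infty$. For every pair of points on the sphere, one of its powers sends the pair into $\C^2\setminus\{\pm(1,1)\}$. By compactness and a further relabeling, we may assume that $(s_1,s_2)$ lies in a fixed compact subset of this open set.

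Define $r>0$ by $r^4=(|s_1|^2+|s_2|^2)/2$. After dividing all slopes by $r$, we take the five active vectors to be
$$(1,0),\quad(r,1),\quad(-r,1),\quad 2^{-1/2}(1,s_1/r),\quad 2^{-1/2}(1,s_2/r).$$
Let $W_0$ have orthonormal basis $e,e',b$, and consider the unit vectors
$$p=2^{-1/2}(e+e'),\qquad q=2^{-1/2}r^{-2}(\bar s_1e+\bar s_2e').$$
Define the five vectors $y_xe_x$, in the same order, to be
$$-p-2rb,\qquad b-\tfrac r2q,\qquad -b-\tfrac r2q,\qquad e,\qquad e'.$$
Then $\sum_xy_x\langle w,e_x\rangle\xi_x=0$ for all $w$, and a dimension count shows that we have a realization. The lines $L_1,L_2,L_3$ are independent, and none lies in the plane $L_4=b^\perp$. In a suitable basis they are the coordinate axes and $L_4$ is the plane with coordinate sum zero. A small multiple of the Euclidean norm in that basis gives (a).

For active $x\in X_1\cup X_4$, let $\nu_x$ make $e,e',b/r$ orthonormal. In these coordinates, with $p,q$ regarded as vectors in $\C^2$, the lines $L_1,L_2,L_3$ are spanned by
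$$(p,2r^2),\qquad(-q/2,1),\qquad(q/2,1).$$
For active $x\in X_2\cup X_3$, let $\nu_x$ make $e/r,e'/r,b$ orthonormal. The lines are then spanned by
$$(p,2),\qquad(-r^2q/2,1),\qquad(r^2q/2,1).$$
In both cases $L_4=\C^2\oplus0$. In the coordinates belonging to $x$, the functional $\langle\cdot,y_xe_x\rangle$ is the inner product with $-(p,2)$, $(-q/2,1)$, $(-q/2,-1)$, $(e,0)$ or $(e',0)$, respectively. Thus the forms in (b) extend continuously to the compact closure of the set of parameters $(r,q)$. This closure includes $r=0$ and parallel $p,q$, but on it we always have $p\ne\pm r^2q$.

We check the kernel criterion on this closure. If $x\in X_j$ with $j\le3$, the $j$th kernel is zero, and the other three intersect pairwise in zero. If $e_x=e$, the kernels are the four distinct lines $L_1,L_2,L_3,\C e'$. They span $\C^3$, since $L_2+L_3$ contains $(0,1)$ and $p$ is not parallel to $e'$. The case $e_x=e'$ is the same. Compactness now gives (b) with absolute constants.

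{\it Step 3.} Let $A_jw$ consist of the $\langle w,e_x\rangle$ for active $x\in X_j$. For each $j$ and each active $x\in X$, add $\dim W_0$ new indices $s$ to $X_j$, with $\pi(s)=x$. This defines $\cS_j$. Let $F_j$ be the coordinate space of the new and the inactive indices in $\cS_j$. Choose $G_j:W_0\to F_j$ whose coordinates over each active $x$ have norm $c\dist_{\nu_x}(w,L_j)$, and whose inactive coordinates vanish. Here $c>0$ is an absolute constant such that $\|G_j\|\le1/2$. On $W=W_0\oplus\bigoplus_jF_j$ put
$$B_j(w,f)=\big(A_jw,\;G_jw+(I-G_jG_j^*)^{1/2}f_j\big).$$
Since $G_jA_j^*=0$, these are coisometries, and (i) follows.

Every $z\in W$ is uniquely $w+\sum_jB_j^*(0,h_j)$ with $w\in W_0$ and $h_j\in F_j$, and these vectors have norm at most $C\|z\|$. Let $\nu(z)^2$ be a small absolute multiple of $\nu_0(w)^2+\sum_j\|h_j\|^2$, and put $B_j^0z=B_jw$. Then (a) gives (ii), and (b) gives (iii).
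\end{proof}

Next we place these configurations in a function space. Let $\Omega$ be the sample space of the following independent variables. Level $0$ consists of four sequences of standard complex Gaussians, with closed spans $\cG_1,\dots,\cG_4$; put $\cG=\bigoplus\cG_j$. Level $n\ge1$ consists of random signs $r_{n,s,i}$ with $s,i\in\mathbb N$. Let $\Omega_n$ and $\cF_n$ be the sample space and the $\sigma$-algebra of the levels up to $n$. Write $d_0=\E[\,\cdot\,|\cF_0]$ and $d_n=\E[\,\cdot\,|\cF_n]-\E[\,\cdot\,|\cF_{n-1}]$. Put
$$\cK=\bigoplus_{n\ge1}L^2(\Omega_{n-1}^X;\ell^2).$$
For each $n$ and $x\in X$, fix an orthonormal basis of real elements of $L^2(\Omega_{n-1}^{X\setminus\{x\}};\ell^2)$. Expanding the $n$th component of $k\in\cK$ in this basis gives coefficients $k^x_{n,i}(\omega_x)$, which are functions on $\Omega_{n-1}$. To an index $s$ with a prescribed value $\pi(s)=x$ we associate the isometry
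$$\iota_s:\cK\to L^2(\Omega),\qquad \iota_sk=\sum_{n,i}k^x_{n,i}\,r_{n,s,i}.$$
These isometries commute with complex conjugation. Their ranges are orthogonal to each other and to $L^2(\cF_0)$. For bounded $\cF_{n-1}$-measurable $\varphi$,
\begin{equation}\label{eq:module}
(\iota_s^*(\varphi f))_n(\omega)=\varphi(\omega_{\pi(s)})\,(\iota_s^*f)_n(\omega).
\end{equation}

Fix a free ultrafilter on $\mathbb N$. Limits of sequences below are taken along it, and bounded operators act on Hilbert space ultrapowers termwise. In the ultrapower of $L^2(\Omega)$, let $Q$ be the orthogonal projection onto the closure of the $L^4$-bounded sequences. It removes the mass that escapes to sets of vanishing measure.

\begin{lemma}\label{lem:flat}
\begin{enumerate}[\upshape(i)]
\item If $\|k_n(\omega)\|\le a_n$ for all $n$ and $\omega$, then $\|\iota_sk\|_4\le C(\sum_na_n^2)^{1/2}$.
\item We have $\iota_s^*Q\iota_{s'}=0$ for $s\ne s'$, and $\iota_s^*Q\iota_s$ is a projection $Q_x$ that depends only on $x=\pi(s)$.
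\item Let $\Psi$ be a bounded sequence in $L^2(\Omega;\C^2)$ and let $\mu$ be the limit of the laws of $\overline\Psi$. Then $\|Q(t_1\Psi^1+t_2\Psi^2)\|^2=\int|\langle t,\zeta\rangle|^2\,d\mu(\zeta)$ for $t\in\C^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use two martingale inequalities \cite{Bu}. The $L^4$ norm of a martingale is comparable to that of its square function, and it dominates, up to a constant, the $L^4$ norm of its conditional square function. Applying the first to finite partial sums, one sign at a time, gives
$$\|\iota_sk\|_4\le C\Big\|\Big(\sum_{n,i}|k^x_{n,i}|^2\Big)^{1/2}\Big\|_4,$$
which implies (i). If $\pi(s)=\pi(s')=x$ and $k=\iota_{s'}^*f$, Bessel's inequality gives $\sum_i|k^x_{n,i}|^2\le\E[\,|d_nf|^2\,|\cF_{n-1}]$. By the second inequality, $\iota_s\iota_{s'}^*$ is bounded on $L^4$. So is its adjoint, and therefore it commutes with $Q$. This includes the case $s=s'$, and (ii) follows.

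For (iii), multiply $t_1\Psi^1+t_2\Psi^2$ by $\chi(|\Psi|/M)$, where $\chi$ is a continuous cutoff equal to one on $[0,1]$. These sequences lie in the range of $Q$. They converge as $M\to\infty$, because $\mu$ has a finite second moment, and the limit has the stated norm. The remainders are supported on sets of measure $O(M^{-2})$, so their limit is orthogonal to all $L^4$-bounded sequences.
\end{proof}

\begin{thm}\label{thm:four}
There are unitaries $U_1=I,U_2,U_3,U_4$ on $L^2(\R)$ and a constant $C$ such that all $f,g\in L^2(\R)$ satisfy
$$\|ff^*-gg^*\|_1\le C\sum_{j=1}^4\big\||U_jf|^2-|U_jg|^2\big\|_1 .$$
\end{thm}
\begin{proof}
We will construct coisometries $T_j:H\to L^2(\Omega)$ with infinite dimensional kernels such that
\begin{equation}\label{eq:goal}
\inf\Big\{\sum_j\|\re(\overline{T_ju}\,T_jv)\|_1:\ u,v\text{ orthonormal}\Big\}>0.
\end{equation}
This suffices. By Lemma~\ref{lem:ext} it gives the estimate for multiples of $uv^*+vu^*$, which are all the traceless self-adjoint operators of rank two. A general $\rho=ff^*-gg^*$ differs from such a multiple by an operator of trace norm $|\tr\rho|\le\|D_{U_1}(\rho)\|_1$.

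The construction uses three small absolute constants $c_1,c_2,\eps$, which are determined in Steps 2 and 3. Let $\Xi$ be the compact set of families of unit vectors $(\xi_x)_{x\in X}$ such that, for all $t\in\C^2$ and $j\ne k$,
\begin{equation}\label{eq:Xi}
\sum_{x\in X_j\cup X_k}|\langle t,\xi_x\rangle|^2\ge c_1|t|^2,\qquad \max_l|\det(\xi_{l,1},\xi_{l,2})|\ge c_2.
\end{equation}
Lemma~\ref{lem:block} applies to every $\xi\in\Xi$.

{\it Step 1. The construction.} Fix linear isometries $I_1,I_2:(\ell^2)^X\oplus L^2(\Omega)^4\to\ell^2$ such that their ranges and the complex conjugates of their ranges are four mutually orthogonal subspaces. Then
\begin{equation}\label{eq:real}
\|\re(I_1a+I_2b)\|^2=\tfrac12(\|a\|^2+\|b\|^2).
\end{equation}
For $\xi\in\Xi$, tensor the objects of Lemma~\ref{lem:block} with $\cK$. Replace the two relations $\sum_xy_x\xi_x^\alpha g_x=0$, $\alpha=1,2$, by
$$\sum_{x\in X}y_x\xi_x^\alpha g_{x,n}(\omega)=I_\alpha(\theta g_n(\omega),0),\qquad g_n=(g_{x,n})_{x\in X}.$$
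For small $\theta=\theta(\xi)>0$ the new relation operator is flexible. By Lemma~\ref{lem:open} it has a realization for which the changes in $B_jz$ and in $B_j^*B_jz$ are at most $\eps\nu(z)/2$. Cover $\Xi$ by finitely many of the neighborhoods
\begin{equation}\label{eq:cover}
\big\{\xi':\ \max_x|\xi'_x-\xi_x|<\eta(\xi)\big\},\qquad \eta(\xi)=\theta(\xi)/(2|y|).
\end{equation}
We call the configurations at their centers \emph{blocks}.

Label the elements of the sets $\cS_j$ of all blocks by distinct integers. Using the isometries $\iota_s$, embed the spaces $\cK^{\cS_j}$ orthogonally in $E_j=L^2(\Omega)\ominus\cG$, and let $E_j'$ be the complement of their sum. Let $H_0$ be the orthogonal sum of the spaces $W\otimes\cK$ of the blocks and of $\bigoplus_jE_j'$. On the last summand we impose no relation, and we put $B=I$, $B^0=0$ and $\nu=\|\cdot\|$. From now on $B$, $B^0$ and $\nu$ denote the direct sums of the unperturbed objects on $H_0$. The norm $\nu$ is equivalent to $\|\cdot\|$.

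We apply Lemma~\ref{lem:open} a second time, to the direct sum of the perturbed relations. For small $\theta'>0$ we obtain coisometries $B_j':H_0\to E_j$ such that $\Phi=B'z$ satisfies, in every block,
\begin{equation}\label{eq:rel}
\sum_{x\in X}y_x\xi_x^\alpha g_{x,n}(\omega)=I_\alpha\big(\theta g_n(\omega),\,\theta'd_{n-1}\Phi\big)
\qquad(n\ge1,\ \alpha=1,2).
\end{equation}
Here $g_x=\iota_x^*\Phi_j$ for $x\in X_j$, with the labels of that block. Moreover,
$$\|(B_j'-B_j)z\|\le\eps\nu(z),\qquad \|(B_j'^*B_j'-B_j^*B_j)z\|\le\eps\nu(z).$$
In particular, $\ker B_j'$ is infinite dimensional.

Choose linear maps $S_j^0:H_0\to\cG_j$ with $\|S_j^0z\|=\frac12\dist_\nu(z,\ran B_j^*)$, and put $S_j=S_j^0(I-B_j'^*B_j')$. Then $\|S_j\|\le1/2$, $S_jB_j'^*=0$ and $\|(S_j-S_j^0)z\|\le\eps\nu(z)$. Regard $S_j$ as a map into $\cG$. On $H=H_0\oplus\cG$ define
$$T_j(z,\gamma)=B_j'z+S_jz+(I-S_jS_j^*)^{1/2}\gamma.$$
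These are coisometries onto $L^2(\Omega)$ with infinite dimensional kernels.

{\it Step 2. Separation.} On the ultrapower of $H$, consider $N_j(h)=\|QT_jh\|$. We claim that these seminorms satisfy \eqref{eq:S1} with an absolute constant, if $\eps$ is below an absolute threshold. We also claim that they satisfy \eqref{eq:S2} for a given $\delta$, with a constant depending only on $\delta$, if $\eps$ is below a threshold depending only on $\delta$.

For $h=(z,\gamma)$, let $G_j(h)$ be the norm of the component of $T_jh$ in $\cG$. It is at most $C\nu(z)+\|\gamma\|$, and it dominates the norm of the component of $\gamma$ in $\cG_m$ for every $m\ne j$. Thus $G_j(h)+G_k(h)$ controls $\|\gamma\|$, and then $\|S_jz\|$ and $\|S_kz\|$. Lemma~\ref{lem:block}(ii) gives, for small $\eps$,
\begin{equation}\label{eq:G}
\nu(z)+\|\gamma\|\le C\big(G_j(h)+G_k(h)\big).
\end{equation}
Similarly, $\sum_jG_j(t_{j1}h_1+t_{j2}h_2)$ controls each component of $\gamma_1$ and $\gamma_2$, because any two of the $t_j$ form a basis. It then controls the $\|S_j(t_{j1}z_1+t_{j2}z_2)\|$. By Lemma~\ref{lem:block}(ii), for $\eps$ small in terms of $\delta$,
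\begin{equation}\label{eq:G2}
\sum_{a=1}^2\big(\nu(z_a)+\|\gamma_a\|\big)\le C_\delta\sum_jG_j(t_{j1}h_1+t_{j2}h_2).
\end{equation}

Bounded sequences in $\cG$ are bounded in $L^4$, so $N_j(h)^2=G_j(h)^2+\|QB_j'z\|^2$. By Lemma~\ref{lem:block}(iii), $\|QB_j'z\|$ differs from $\|QB_j^0z\|$ by at most $C\nu(z)$. By Lemma~\ref{lem:flat}(ii), $\|QB_j^0z\|^2$ is the sum, over all blocks and all $x$, of the squared seminorms in Lemma~\ref{lem:block}(iii), evaluated at the block component of $(I\otimes Q_x)z$. Hence the seminorms $\|QB_j^0z\|$ are separating with absolute constants. The errors $C\nu(z)$ and the terms $G_j$ are controlled by \eqref{eq:G} and \eqref{eq:G2}. This proves both claims.

{\it Step 3. Selection of a block.} Suppose \eqref{eq:goal} fails along a sequence of orthonormal pairs $(u,v)$. We suppress the sequence index. By \eqref{eq:G}, $N=(\sum N_j^2)^{1/2}$ is a norm on the ultrapower. Apply a fixed invertible matrix to $(u,v)$ to obtain an $N$-orthonormal pair $(h_1,h_2)$, and put $\Psi_j=(T_jh_1,T_jh_2)$. There is a fixed invertible self-adjoint $2\times2$ matrix $M$ such that $\Theta_j=M\Psi_j$ satisfies
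\begin{equation}\label{eq:small}
\langle\Theta_j,\Psi_j\rangle_{\C^2}=\re(\overline{T_ju}\,T_jv)\longrightarrow0\quad\text{in }L^1.
\end{equation}

Let $\mu_j$ be the limit law of $\overline{\Psi_j}$. If $\mu_j=\delta_0$, choose unit vectors $\xi'_{j,1},\xi'_{j,2}$ arbitrarily. Otherwise choose them in the closure of $\{\zeta/|\zeta|:0\ne\zeta\in\operatorname{supp}\mu_j\}$ so that the modulus of their determinant is maximal. Every vector in this closure is then a combination of the two with coefficients of modulus at most one. Lemma~\ref{lem:flat}(iii) gives $\int|\zeta|^2d\mu_j\le2$, and hence
\begin{equation}\label{eq:dom}
N_j(t_1h_1+t_2h_2)^2\le4\sum_{x\in X_j}|\langle t,\xi'_x\rangle|^2.
\end{equation}
By \eqref{eq:S1}, $\xi'$ satisfies the first inequality in \eqref{eq:Xi} with an absolute constant $c_1$.

Put $\delta=\sqrt{c_1}/4$ and fix $\eps$ accordingly. Suppose that all four determinants of $\xi'$ are smaller than $c_2\le\delta$ in modulus, and choose unit vectors $t_j\perp\xi'_{j,1}$. With $d=|\det(t_j,t_k)|$, the first inequality in \eqref{eq:Xi} gives $c_1\le c_2^2+d^2+(d+c_2)^2$, so $d\ge\delta$. Now \eqref{eq:S2} and \eqref{eq:dom} give $2\le16C_\delta c_2^2$, which is false for a small absolute $c_2$.

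Thus $\xi'\in\Xi$, and none of $c_1,c_2,\eps$ depended on the list of blocks. Fix a block whose neighborhood \eqref{eq:cover} contains $\xi'$, with data $\xi,y,\theta,\eta$. From here on, constants may depend on the construction, on $M$ and on the $\mu_j$. They do not depend on the sequence index or on the parameter $\sigma$ introduced next.

{\it Step 4. A small tail.} The components of $u$ and $v$ in $H_0$ cannot both tend to zero. Otherwise $T_1$ would act on them asymptotically as the invertible operator $(I-S_1S_1^*)^{1/2}$ on $\cG$, and Lemma~\ref{lem:gauss} would contradict \eqref{eq:small}.

By \eqref{eq:rel}, every $\Phi=B'z$ satisfies $\theta'\|d_{n-1}\Phi\|\le|y|\,\|d_n\Phi\|$ for $n\ge1$. Also $d_nT(z,\gamma)=d_nB'z$ for $n\ge1$. Hence the tails $\tau_m=(\sum_{n>m}\|d_n\Theta\|^2)^{1/2}$ of $\Theta=(\Theta_j)_j$ satisfy $\tau_0\ge c$ and $\tau_{m+1}\ge c\tau_m$, on a set of sequence indices in the ultrafilter. For each index they tend to zero as $m\to\infty$. Given a small $\sigma>0$, we can therefore choose $m$, depending on the index, with
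$$c\sigma\le\tau_m\le\sigma.$$

Write $\Psi_j^0=\E[\Psi_j|\cF_m]$ and $\Psi_j'=\Psi_j-\Psi_j^0$, and likewise for $\Theta_j$. Then
$$\langle\Theta_j,\Psi_j\rangle=\langle\Theta_j^0,\Psi_j^0\rangle+2\re\langle\Theta_j',\Psi_j^0\rangle+\langle\Theta_j',\Psi_j'\rangle.$$
Subtracting the conditional expectation given $\cF_m$ removes the first term on the right and preserves the second. By \eqref{eq:small}, on a set of indices in the ultrafilter,
\begin{equation}\label{eq:lin}
\|\re\langle\Theta_j',\Psi_j^0\rangle\|_1\le C\sigma^2.
\end{equation}

For $x\in X_j$ we define an event $O_x\in\cF_m$ and an $\cF_m$-measurable $\C^2$-valued function $\varphi_x$. If $\mu_j\ne\delta_0$, fix a nonzero $\zeta_x\in\operatorname{supp}\mu_j$ with $|\zeta_x/|\zeta_x|-\xi_x|<\eta$, and put
$$\varphi_x=\overline{\Psi_j^0}/|\zeta_x|,\qquad O_x=\{|\varphi_x-\xi_x|<\eta\}.$$
Since $\|\Psi_j'\|_2\le C\sigma$, the event $O_x$ has probability at least a fixed $\beta>0$, for small $\sigma$ and a set of indices in the ultrafilter. If $\mu_j=\delta_0$, put $\varphi_x=\xi_x$ and $O_x=\Omega$. In that case $\Psi_j$ tends to zero in measure and is bounded in $L^2$, so $\Theta_j'\to0$ in $L^1$. In both cases, using \eqref{eq:lin} in the first, the function
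$$Y_x=1_{O_x}\re\langle\Theta_j',\overline{\varphi_x}\rangle$$
satisfies $\|Y_x\|_1\le C\sigma^2$ and $\|Y_x\|_2\le C\sigma$. Therefore
\begin{equation}\label{eq:Y}
\|Y_x\|_{4/3}\le C\sigma^{3/2}.
\end{equation}
Fix one sequence index for which all these statements hold.

{\it Step 5. The contradiction.} Let $g_x^\alpha=\iota_x^*\Theta_j^\alpha$ for $x\in X_j$, and put $k=\sum_xy_x\iota_x^*Y_x\in\cK$. Take $n\ge m+2$ and $\omega\in\prod_xO_x$. Apply the $\alpha$th relation in \eqref{eq:rel} to the component $\Theta^\alpha$. Together with \eqref{eq:module}, this gives
$$k_n(\omega)=\re\sum_{\alpha}I_\alpha\big(\theta g_n^\alpha(\omega),\theta'd_{n-1}\Theta^\alpha\big)
+\re\sum_{x,\alpha}y_x\big(\varphi_x^\alpha(\omega_x)-\xi_x^\alpha\big)g_{x,n}^\alpha(\omega).$$
Write $g_n=(g_n^1,g_n^2)$. By \eqref{eq:real}, the first term has norm at least $\frac12(\theta\|g_n(\omega)\|+\theta'\|d_{n-1}\Theta\|)$. The second has norm at most $\eta|y|\,\|g_n(\omega)\|=\frac12\theta\|g_n(\omega)\|$. Consequently,
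$$\|k_n(\omega)\|\ge\tfrac12\theta'\|d_{n-1}\Theta\|.$$
For these $n$ and $\omega$, let $b_n(\omega)$ be the nonnegative multiple of $k_n(\omega)$ with norm $\|d_{n-1}\Theta\|$. Let it be zero otherwise. Lemma~\ref{lem:flat}(i) gives $\|\iota_xb\|_4\le C\sigma$. The set $\prod_xO_x$ has measure at least $\beta^8$, so \eqref{eq:Y} yields
$$\tfrac12\beta^8\theta'c^2\sigma^2\le\langle k,b\rangle=\sum_xy_x\langle Y_x,\iota_xb\rangle\le C\sigma^{5/2}.$$
This is impossible for small $\sigma$, which proves \eqref{eq:goal}.
\end{proof}

\begin{cor}
The same four unitaries satisfy, for all $f,g\in L^2(\R)$,
$$\min_{|\lambda|=1}\|f-\lambda g\|_2\le\sqrt2\,C\sum_{j=1}^4\big\||U_jf|-|U_jg|\big\|_2 .$$
\end{cor}
\begin{proof}
We may assume $\langle f,g\rangle\ge0$. Then
$$\|ff^*-gg^*\|_1=\|f-g\|_2\|f+g\|_2\ge2^{-1/2}\|f-g\|_2(\|f\|_2+\|g\|_2).$$
By the Cauchy--Schwarz inequality, the $j$th term in Theorem~\ref{thm:four} is at most $\||U_jf|-|U_jg|\|_2(\|f\|_2+\|g\|_2)$.
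\end{proof}

Together with the lower bound in \cite{LOPT}, this shows that the least number of unitaries for stable phase retrieval on $L^2(\R)$ is three or four. If it is three, the triple cannot contain both position and momentum. In other words, Wright's conjecture has no uniformly stable version.

\begin{prop}
For every unitary $U$ on $L^2(\R)$ and every $\eps>0$, there are unit vectors $u,v$ with $|\langle u,v\rangle|<\eps$ such that $f=u+v$ and $g=u-v$ satisfy
$$\big\||f|^2-|g|^2\big\|_1<\eps,\qquad \big\||\hat f|^2-|\hat g|^2\big\|_1<\eps,\qquad |Uf|=|Ug|.$$
\end{prop}
\begin{proof}
Fix a large $m$. Widely separated time-frequency shifts of a Gaussian give unit vectors $v_1,\dots,v_m$ and disjoint intervals $A_1,\dots,A_m$ such that $v_k$ and $\hat v_k$ have norm at most $1/m$ outside $A_k$. Write $Uv_k=\varphi_k|Uv_k|$ with $|\varphi_k|=1$. Choose a finite partition of $[0,1]$ into measurable sets $O$ such that each $\varphi_k$ is within $1/m$, on $[0,1]$, of a unimodular function $\varphi_k'$ that is constant on each $O$.

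Let $r$ take independent random signs on the sets $O$ and vanish outside $[0,1]$. Put $u_k=U^*(ir\varphi_k)$ and $u_k'=U^*(ir\varphi_k')$. Then $\re(\overline{Uu_k}\,Uv_k)=0$, and
$$\sum_k\E\|1_{A_k}u_k'\|_2^2=\sum_O\sum_k\|1_{A_k}U^*1_O\|_2^2\le1.$$
The same bound holds for the Fourier transforms. For some $k$ and some choice of signs, both $u_k$ and $\hat u_k$ therefore have norm $O(m^{-1/2})$ on $A_k$. It follows that $\int|u_kv_k|+\int|\hat u_k\hat v_k|=O(m^{-1/2})$. Take $u=u_k$ and $v=v_k$.
\end{proof}

\end{document}
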